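\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bP}{\mathbf P}
\newcommand{\IP}{(\mathbf I-\mathbf P)}
\newcommand{\w}{\mathfrak w}
\newcommand{\z}{\mathfrak z}
\newcommand{\sm}{\sqrt\mu}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Lorenz chaos from the Boltzmann equation]{Lorenz chaos from the Boltzmann equation with diffuse boundary condition for time-independent forces}
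\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can a gas governed by the Boltzmann equation move chaotically when nothing that drives it depends on time? We show that it can. For hard spheres between two diffusely reflecting walls at rest, we construct a smooth time-independent force, built from two fields $E(x)$ and $B(x)$, with the following property. At every sufficiently small Knudsen number, each orbit of a given hyperbolic set of the Lorenz equations is followed for all time by a nonnegative solution. As in the work of Jang and Kim on the Euler limit, the no-slip Navier--Stokes equations serve as an \emph{intermediary}, and the Mach number is chosen last. We replace the Gronwall argument of that work by an $L^2$--$L^\infty$ estimate on the whole time axis, and we produce three neutral Navier--Stokes modes whose interaction is exactly the Lorenz nonlinearity. It follows that the Boltzmann flow has positive topological entropy and infinitely many periodic orbits.
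\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The part of Hilbert's sixth problem that leads from the Boltzmann equation to incompressible fluids is well developed on bounded time intervals \cite{BGL,GSR,JM}. Much less is known about how much of the long-time behavior of fluids is present at the kinetic level. In an isolated vessel the H-theorem pushes the gas toward a Maxwellian. A gas that is steadily driven, and cooled by its walls, is under no such constraint. Since Lorenz \cite{Lo} and Ruelle and Takens \cite{RT} one expects it to be capable of chaotic motion. The purpose of this paper is to prove this for the hard-sphere Boltzmann equation.

We work in the channel $\Omega=(\R/2\mathbb Z)\times(-1,1)$, with velocities $v\in\R^3$. Planar vectors are regarded as vectors of $\R^3$ with zero third component, and $\p_3=0$. The Strouhal and Mach numbers equal $\e$, and the Knudsen number is a fixed multiple of $\e$. The equation reads
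\begin{equation}\label{B}
\e\p_tF+v\cdot\nabla_xF+\mathbf a\cdot\nabla_vF=\frac1\e Q(F,F),\qquad \mathbf a=\e\big(\e E(x)+v\times B(x)\big),
\end{equation}
where
\[
Q(F,G)=\frac{\eta_0}2\int_{\R^3}\!\int_{\mathbb S^2}|(v-v_*)\cdot\mathfrak u|\,\{F'G_*'+G'F_*'-FG_*-GF_*\}\,d\mathfrak u\,dv_* .
\]
Here $v'=v-((v-v_*)\cdot\mathfrak u)\mathfrak u$ and $v_*'=v+v_*-v'$. The constant $\eta_0$ fixes the ratio of the Mach number to the Knudsen number, and we choose it so that the viscosity is one. Let $M_{1,U,1}=(2\pi)^{-3/2}e^{-|v-U|^2/2}$ and $\mu=M_{1,0,1}$. The walls are at rest, have temperature one, and reflect diffusely: with $n$ the outward normal,
\begin{equation}\label{BC}
F(t,x,v)=\sqrt{2\pi}\,\mu(v)\int_{n\cdot v_*>0}F(t,x,v_*)(n\cdot v_*)\,dv_*\quad\text{for }x\in\p\Omega,\ n\cdot v<0 .
\end{equation}
Formally $F\approx M_{1,\e U,1}$, where $U$ solves the Navier--Stokes equations
\begin{equation}\label{NS}
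\p_tU+U\cdot\nabla U+\nabla p-\Delta U=E+U\times B,\qquad \dv U=0,\qquad U|_{\p\Omega}=0 .
\end{equation}
Our target is the Lorenz system
\begin{equation}\label{Lor}
\dot{\mathsf x}=\mathfrak s(\mathsf y-\mathsf x),\qquad \dot{\mathsf y}=\mathfrak r\mathsf x-\mathsf y-\mathsf x\mathsf z,\qquad \dot{\mathsf z}=\mathsf x\mathsf y-\mathfrak b\mathsf z .
\end{equation}

Two obstacles separate \eqref{B} from \eqref{Lor}. First, Lorenz obtained his system by discarding all but three modes of a fluid equation, and nothing controls the discarded ones. Second, the usual error bounds for hydrodynamic limits grow exponentially in time, and along a chaotic orbit this growth really occurs.

We take our plan from Jang and Kim \cite{JK}, who faced a different gap, between \eqref{BC} and the Euler equations. They inserted a no-slip Navier--Stokes flow between the two ends. Its local Maxwellian satisfies \eqref{BC} exactly, so a short Hilbert expansion without boundary layers suffices. The fluid is then allowed to be as singular as necessary in an auxiliary parameter, because the Mach number is chosen afterwards. Here the Lorenz equations take the place of the Euler equations, and the auxiliary parameter is the frequency at which the force oscillates in space.

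\begin{theorem}[Informal statement]
There are $E,B\in C_c^\infty(\Omega;\R^3)$, with $\dv B=0$, such that for all small $\e$ the problem \eqref{B}--\eqref{BC} has a compact invariant set of nonnegative solutions with positive topological entropy and infinitely many periodic orbits. Every orbit of a horseshoe of \eqref{Lor} is followed, for all $t\in\R$, by the bulk velocity of a solution in this set.
\end{theorem}

The precise statements are Theorem \ref{main} and Corollary \ref{chaos}.

\begin{remark}
We know of no earlier construction of chaotic solutions of the Boltzmann equation. The fields $E$, $B$ and the rescaled amplitude of the motion do not depend on $\e$, so the chaos is visible in the bulk velocity at leading order.
\end{remark}

\begin{remark}
The force is designed for the purpose, $E$ is not a gradient, and the term $v\times B$ is essential to our proof. We do not prove that the invariant set attracts nearby solutions. Corollary \ref{chaos} uses Tucker's computer-assisted theorem on \eqref{Lor}. Theorem \ref{main} does not.
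\end{remark}

We briefly review earlier work. For a gas with small time-independent data, Esposito, Guo, Kim and Marra \cite{EGKM1,EGKM2} constructed a stable steady state, using the $L^2$--$L^\infty$ method of Guo \cite{Guo}. Recent results of this type include \cite{CZ,Me}. At larger data, steady Taylor vortices and steady convection rolls were obtained by Arkeryd and Nouri \cite{AN} and by Arkeryd, Esposito, Marra and Nouri \cite{AEMN}. Time-periodic solutions are known as responses to time-periodic data \cite{Uk,DN}. High Reynolds number limits such as \cite{JK,BK} concern the initial value problem, and do not produce recurrent motion.

On the macroscopic side, the idea of realizing a prescribed vector field on a degenerate eigenspace goes back to Pol\'a\v cik \cite{Po}. Vakulenko \cite{Va} applied it to a Boussinesq system with sources, and Torres de Lizaur \cite{TdL} found chaos in the Euler equations on manifolds of high dimension. Section \ref{s:fluid} follows the general strategy of \cite{Po,Va}, with a different mechanism.

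The rest of this section describes the proof.

\subsection{Hilbert expansion around a controlled flow}
No fixed chaotic Navier--Stokes orbit can be expected to approximate a Boltzmann solution forever. We therefore add an artificial force that pulls three Fourier-type coefficients of the velocity toward a prescribed path $Y(t)$. This device is borrowed from data assimilation and determining forms \cite{AOT,FJKT}. For the controlled equations we expand as in \cite{JK},
\begin{equation}\label{exp}
F=M_{1,\e U,1}+\e^2f_2\sm+\e^{3/2}f_R\sm .
\end{equation}
At the end we choose $Y$ so that the artificial force vanishes identically. This is a shadowing problem in $\R^3$ with a small nonlocal error (Appendix \ref{app}; compare \cite{GLY}).

\subsection{Uniform controls of the Boltzmann remainder}
We show that the linearized Boltzmann operator is invertible on the whole time axis whenever the linearized fluid operator is. The main point is that no sound wave is compatible with the wall conditions, an effect studied in \cite{DGLM,JM}. As in \cite{EGKM2,JK}, one time derivative and an $L^6$ bound for the hydrodynamic part then give a pointwise bound. In the plane the loss is $\e^{-1/3}$, which the factor $\e^{1/2}$ in front of the nonlinearity absorbs.

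\subsection{Lorenz modes of the Navier--Stokes equations}
An oscillating planar field $B$ couples the planar velocity $u$ to the third component of $U$. On average this adds a term $M(x)u$ to the planar equations, where the symmetric matrix $M(x)$ is at our disposal. The proof uses Tartar's oscillating test functions \cite{Ta}. A suitable constant $M$ makes one shear flow and two rolls neutral and leaves all other modes damped. The quadratic interaction of these three modes is that of \eqref{Lor}, and small changes of $M$ and $E$ supply the other terms.

\section{Main Results}

Let $\cV=\{w\in H^1_0(\Omega;\R^3):\dv w=0\}$, with dual $\cV'$. For a Hilbert space $H$ put $\|g\|_{L^2_uH}=\sup_{t_0}\|g\|_{L^2(t_0,t_0+1;H)}$. Then
\begin{equation}\label{sob}
\sup_t\|g(t)\|_H\lesssim\|g\|_{L^2_uH}+\|\p_tg\|_{L^2_uH}.
\end{equation}
Lemma \ref{modes} provides smooth planar fields $e_1,e_2,e_3\in\cV$, orthonormal in $L^2$, and a number $\mathfrak q>0$. Writing $\Pi w=(\int_\Omega w\cdot e_i)_{i}\in\R^3$ and $\Pi^*y=\sum y_ie_i$, they satisfy
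\begin{equation}\label{quad}
-\Pi\big(\Pi^*y\cdot\nabla\,\Pi^*y\big)=\mathfrak q\,y_1(0,-y_3,y_2).
\end{equation}
In the coordinates $\mathfrak qy=(\mathsf x,\mathsf y,\mathsf z-\mathfrak r+\mathfrak s)$, the system \eqref{Lor} becomes $\dot y=X(y)$, with
\begin{equation}\label{X}
X(y)=\mathbf My+\mathbf h+\mathfrak q\,y_1(0,-y_3,y_2),\quad
\mathbf M=\begin{pmatrix}-\mathfrak s&\mathfrak s&0\\ \mathfrak s&-1&0\\0&0&-\mathfrak b\end{pmatrix},\quad
\mathbf h=\Big(0,0,\frac{\mathfrak b(\mathfrak s-\mathfrak r)}{\mathfrak q}\Big).
\end{equation}

Fix an even $\phi\in C_c^\infty(\R)$ with $\int\phi=1$ and $\hat\phi\ge0$. Convolution is always in time. For a bounded path $Y:\R\to\R^3$, the \emph{controlled Navier--Stokes equations} are
\begin{equation}\label{cNS}
\p_tU+U\cdot\nabla U+\nabla p-\Delta U=E+U\times B+\Pi^*\phi*(Y-\Pi U),\qquad U(t)\in\cV,\quad \int_\Omega p=0 .
\end{equation}
The \emph{controlled Boltzmann equation} is \eqref{B} with the term
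\begin{equation}\label{cB}
\e^2\mu\;v\cdot\Pi^*\phi*(Y-Z),\qquad Z:=\e^{-1}\,\Pi\!\int_{\R^3}vF\,dv,
\end{equation}
added to its right side. The rates of change of the three modes that are not due to the control are
\begin{equation}\label{rates}
\cR[Y]=(\Pi U)'-\phi*(Y-\Pi U),\qquad \cR^\e[Y]=Z'-\phi*(Y-Z).
\end{equation}
All solutions are defined for $t\in\R$. Kinetic solutions are distributional, with $\w(F-\mu)/\sm$ bounded, where $\w=e^{|v|^2/8}$.

\subsection{Uniform controls of the Boltzmann remainder (Theorem \ref{kin})}
Let $\|\cdot\|$ be the norm of $L^2(\Omega)$ or $L^2(\Omega\times\R^3)$, and let $\langle\cdot,\cdot\rangle$ be the product of $L^2_v$. With $\nu$ the collision frequency, set $\|f\|_\nu=\|\nu^{1/2}f\|$ and $\|g\|_*=\|\nu^{-1/2}g\|$. Let $\bP$ be the orthogonal projection onto the span of $\sm,v\sm,|v|^2\sm$. On the boundary, $|\cdot|_\gamma$ is the norm of $L^2(|n\cdot v|\,dS\,dv)$, the incoming set is $\gamma_-=\{n\cdot v<0\}$, and
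\[
P_\gamma f=\sqrt{2\pi\mu}\int_{n\cdot v_*>0}f\sm\,(n\cdot v_*)\,dv_*\quad\text{for all }v.
\]
We use the dissipation $D$ and the norm $\cX$ given by
\begin{gather*}
D(f)=\e^{-1}\|\IP f\|_\nu+\e^{-1/2}|(1-P_\gamma)f|_\gamma,\\
\|f\|_\cX=\sum_{j=0,1}\big\|\,\|\p_t^jf\|_\nu+D(\p_t^jf)\big\|_{L^2_u}+\e^{1/3}\|\w f\|_\infty .
\end{gather*}

\begin{definition}
A set $\cU$ of fields $U:\R\to\cV$ is \emph{admissible} if it is convex and invariant under time translations, its elements have uniformly bounded derivatives in $(t,x)$ up to order four, and
\begin{equation}\label{adm}
\|w\|_{L^2(\R;\cV)}\le C\big\|(\p_t+\alpha-\Delta)w+U\cdot\nabla w+w\cdot\nabla U-w\times B+\Pi^*\phi*\Pi w\big\|_{L^2(\R;\cV')}
\end{equation}
for all $U\in\cU$, $\alpha\ge0$ and $w\in L^2(\R;\cV)$, with one constant $C$.
\end{definition}

\begin{theorem}[Uniform controls of the Boltzmann remainder]\label{kin}
Let $E,B\in C_c^\infty(\Omega;\R^3)$ and let $\cU$ be admissible. Consider a translation invariant family of continuous paths with $|Y|\le1$, for each of which \eqref{cNS} has a solution $U\in\cU$. There are $\e_0,C>0$ such that for $\e\le\e_0$ the controlled Boltzmann equation with \eqref{BC} has a solution $F[Y]$ of mass $|\Omega|$ and of the form \eqref{exp}, with $f_2$ given by \eqref{f2} and $\|f_R\|_\cX\le C$. Moreover:
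\begin{enumerate}
\item $\cR^\e[Y]$ is continuous in $t$, and $\sup_t|\cR^\e[Y]-\cR[Y]|\le C\e^{1/2}$.
\item The map $Y\mapsto F[Y]$ commutes with time translations. If $Y_j\to Y$ locally uniformly, then $\cR^\e[Y_j]\to\cR^\e[Y]$ locally uniformly, and $F[Y_j](t)\to F[Y](t)$ in $L^2(\mu^{-1}dx\,dv)$.
\item If $Z=Y$, then $F[Y]\ge0$.
\end{enumerate}
\end{theorem}

The proof occupies Sections \ref{s:hilb} and \ref{s:rem}.

\subsection{Lorenz dynamics in the Navier--Stokes equations (Theorem \ref{fluid})}
Let $\cK_R$ be the set of paths $y:\R\to\R^3$ with $|y|\le R$ and Lipschitz constant at most $R$. It is compact for locally uniform convergence.

\begin{theorem}\label{fluid}
For all $R\ge1$ and $\delta>0$ there are $\beta\in(0,1/R)$, fields $E,B\in C_c^\infty(\Omega;\R^3)$ with $\dv B=0$, and an admissible set $\cU$ with the following property. If $y\in\cK_R$ and $Y(t)=\beta y(\beta t)$, then \eqref{cNS} has a solution $U\in\cU$ such that, for all $t$,
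\begin{equation}\label{fl}
\big|\cR[Y](t)-\beta^2X(y(\beta t))\big|\le\delta\beta^2,\qquad \big\|(U_1,U_2)(t)-\Pi^*Y(t)\big\|\le\delta\beta .
\end{equation}
\end{theorem}

The proof is in Section \ref{s:fluid}.

\subsection{Main Theorem}
By a \emph{hyperbolic set} of $X$ we mean a compact invariant set $\Lambda$ without equilibria, over which there is a continuous invariant splitting $\R^3=E^s\oplus\R X\oplus E^u$ with uniform exponential contraction on $E^s$ and expansion on $E^u$.

\begin{theorem}[\textbf{Kinetic realization of Lorenz dynamics}]\label{main}
Let $\Lambda$ be a hyperbolic set of $X$, for any values of $\mathfrak s,\mathfrak r,\mathfrak b$, and let $\delta>0$. There are $\beta,\e_0>0$ and $E,B\in C_c^\infty(\Omega;\R^3)$, with $\dv B=0$, such that the following holds for $\e\le\e_0$. For every orbit $\bar y:\R\to\Lambda$ there are a solution $F\ge0$ of \eqref{B}--\eqref{BC} on $\R$, of mass $|\Omega|$, and a Lipschitz function $\tau$ with $\tau(0)=0$ and $|\tau'-1|\le\delta$, such that
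\begin{equation}\label{shadow}
\sup_{t\in\R}\Big\|\frac1{\e\beta}\int_{\R^3}(v_1,v_2)F(t)\,dv-\Pi^*\bar y(\tau(\beta t))\Big\|\le\delta .
\end{equation}
If $\bar y$ is periodic, then $F$ is periodic in time.
\end{theorem}

\begin{proof}
Take $R$ and $\delta_1$ from Lemma \ref{sh}, applied with $\delta/3$. Apply Theorem \ref{fluid} with $\min(\delta_1/2,\delta/3)$, and then Theorem \ref{kin}. For $y\in\cK_R$ and $Y=\beta y(\beta\,\cdot)$ define
\[
\mathfrak d[y](s)=\beta^{-2}\cR^\e[Y](s/\beta)-X(y(s)).
\]
For small $\e$ we have $|\mathfrak d[y]|\le\delta_1$. The map $\mathfrak d$ is continuous and commutes with translations. Lemma \ref{sh} therefore gives $y\in\cK_R$ and $\tau$ with
\begin{equation}\label{fix}
y'=X(y)+\mathfrak d[y]
\end{equation}
and $|y-\bar y\circ\tau|\le\delta/3$.

Equation \eqref{fix} says that $Y'=\cR^\e[Y]$. By \eqref{rates}, the bounded function $d=Z-Y$ solves $d'+\phi*d=0$. The symbol $i\omega+\hat\phi(\omega)$ has no real zero, so $d=0$. Thus the control \eqref{cB} vanishes, and $F[Y]$ is a nonnegative solution of \eqref{B}--\eqref{BC}.

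By \eqref{exp} and \eqref{sob}, $\int vF\,dv=\e U+O(\e^{3/2})$ in $L^\infty_tL^2_x$. Together with \eqref{fl} this gives \eqref{shadow}. If $\bar y$ is periodic, so is $y$, and so is $F[Y]$ by Theorem \ref{kin}(2).
\end{proof}

\begin{corollary}[\textbf{Chaos for the Boltzmann equation}]\label{chaos}
There are $E,B\in C_c^\infty(\Omega;\R^3)$, with $\dv B=0$, such that for all small $\e$ the problem \eqref{B}--\eqref{BC} defines a continuous semiflow on a compact invariant set $K\subset L^2(\mu^{-1}dx\,dv)$ of nonnegative densities. Its topological entropy is bounded below by a positive constant independent of $\e$. The set $K$ contains infinitely many periodic orbits, and uncountably many orbits that approach no steady or periodic solution.
\end{corollary}

\begin{proof}
For $(\mathfrak s,\mathfrak r,\mathfrak b)=(10,28,8/3)$ the Lorenz flow has a singular-hyperbolic attractor \cite{Tu}. Such an attractor is a homoclinic class \cite{AP}, so it contains a transverse homoclinic orbit of a hyperbolic periodic orbit. By the Birkhoff--Smale theorem \cite{KH}, there is a hyperbolic set $\Lambda$ on which the flow is a suspension of the full shift on two symbols.

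The itinerary of an orbit in $\Lambda$ is the sequence of symbols at its successive visits to the base of the suspension. By the flow box argument of \cite{BW}, there is $d>0$ with the following property. Two orbit segments that stay $d$-close under increasing parametrizations have the same itinerary, except possibly for one symbol at each end. If both start on the base, there is no exception at the beginning. Apply Theorem \ref{main} with $\delta<\min(d/4,1/2)$.

Let $K$ consist of the values $F[Y](0)$, where $y$ ranges over the solutions of \eqref{fix} in $\cK_R$. These solutions form a compact translation invariant set. By Theorem \ref{kin}(2), $K$ is compact and invariant. For two solutions $\mu+\e\sm f$ and $\mu+\e\sm f'$ with values in $K$, the energy identity and \eqref{gap}--\eqref{Gam} give $\frac d{dt}\|f-f'\|^2\le C\|f-f'\|^2$. So the semiflow is well defined and continuous.

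The observable $Z/\beta$ is a Lipschitz function on $K$, and it stays within $\delta$ of $\bar y(\tau(\beta t))$. Take $2^j$ orbits that start on the base with distinct initial words of length $j$. The observables of any two of the corresponding solutions differ by at least $d/2$ at some time in $[0,Cj/\beta]$. Hence the entropy is at least $\beta\log2/C$.

Periodic itineraries that are not shifts of one another give distinct periodic solutions. Finally, suppose a solution approaches a steady or periodic one. Then $Z(t+T)-Z(t)\to0$ for some arbitrarily large $T$, so its itinerary is eventually periodic. Up to shifts, uncountably many itineraries are not.
\end{proof}

\section{Hilbert expansion around a local Maxwellian and Source terms}\label{s:hilb}

In Sections \ref{s:hilb} and \ref{s:rem}, constants may depend on $E$, $B$ and $\cU$, but not on $\e$ or $Y$.

\subsection{The collision operator}
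Put $Lf=-2\mu^{-1/2}Q(\mu,\sm f)=\nu f-\mathsf Kf$ and $\Gamma(f,g)=\mu^{-1/2}Q(\sm f,\sm g)$. We use the following standard facts; see \cite{BGL,Gl,Guo} and \cite[Section 3.1]{JK}. We have $\nu\sim\langle v\rangle$ and $\bP L=L\bP=\bP\Gamma=0$. The operator $L$ is symmetric, $\mathsf K$ is bounded on $L^2_v$, and for $0<\varrho<1/4$,
\begin{gather}
\langle Lf,f\rangle\gtrsim\|\nu^{1/2}\IP f\|_{L^2_v}^2,\label{gap}\\
\|\Gamma(f,g)\|_*\lesssim\|\w f\|_\infty\|g\|_\nu,\qquad e^{\varrho|v|^2}|\Gamma(f,g)|\lesssim\nu\,\|e^{\varrho|v|^2}f\|_\infty\|e^{\varrho|v|^2}g\|_\infty,\label{Gam}\\
\w|\mathsf Kf|\lesssim\langle v\rangle^{-1}\|\w f\|_{L^\infty_v},\qquad|\mathsf Kf|\lesssim\|f\|_{L^2_v}.\label{K}
\end{gather}
The pointwise bounds also hold for the gain parts alone. Define
\[
\Phi_{ij}=\Big(v_iv_j-\frac{|v|^2}3\delta_{ij}\Big)\sm,\qquad\Psi_i=\frac{|v|^2-5}2v_i\sm,\qquad\hat\Phi=L^{-1}\Phi,\qquad\hat\Psi=L^{-1}\Psi .
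\]
The function $\hat\Phi$ is even and $\hat\Psi$ is odd. They and their gradients are $O(e^{-\varrho|v|^2})$ for all $\varrho<1/4$. By our choice of $\eta_0$, there is $\kappa>0$ such that
\[
\langle\hat\Phi:\nabla u,\Phi\rangle=\Sigma(u):=\nabla u+\nabla u^{\mathsf T}-\tfrac23(\dv u)I,\qquad\langle\hat\Psi_i,\Psi_j\rangle=\kappa\delta_{ij}.
\]
Write $\bP f=(\rho+u\cdot v+\theta\frac{|v|^2-3}2)\sm$ and $\Pi f:=\Pi u$. For $f,g$ in the range of $\bP$ one has $2\Gamma(f,g)=L(fg/\sm)$. Hence
\begin{equation}\label{flux}
\begin{split}
\langle2\Gamma(U\cdot v\sm,\bP f),\hat\Phi\rangle&=U\otimes u+u\otimes U-\tfrac23(U\cdot u)I,\\
\langle2\Gamma(U\cdot v\sm,\bP f),\hat\Psi\rangle&=\tfrac52\theta U .
\end{split}
\end{equation}

\subsection{The equation for the remainder}
Set
\begin{align*}
\mathcal Tf&=\e\p_tf+v\cdot\nabla f+\mu^{-1/2}\mathbf a\cdot\nabla_v(\sm f)+\e^{-1}Lf,\\
\mathcal L_Uf&=\mathcal Tf-2\Gamma(U\cdot v\sm,f)+\e\sm\;v\cdot\Pi^*\phi*\Pi f .
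\end{align*}
We call a pair $(g,r)$, with $r$ defined on $\gamma_-$, \emph{compatible} if $\iint g\sm\,dv\,dx=0$ and $\int_{n\cdot v<0}r\sm\,(n\cdot v)\,dv=0$. We measure such pairs by
\begin{gather*}
\cN(g,r)=\|\IP g\|_*+\e^{-1}\|\bP g\|+\e^{-1/2}|r|_\gamma,\\
\|(g,r)\|_\cY=\sum_{j=0,1}\|\cN(\p_t^jg,\p_t^jr)\|_{L^2_u}+\e^{1/3}\big(\e\|\w g/\nu\|_\infty+\|\w r\|_\infty\big).
\end{gather*}

\begin{proposition}\label{hilbert}
Let $U\in\cU$ solve \eqref{cNS}, and put
\begin{equation}\label{f2}
f_2=p\sm-\hat\Phi:\nabla U,\qquad F_a=M_{1,\e U,1}+\e^2f_2\sm=:\mu+\e\sm f_a .
\end{equation}
Then \eqref{exp} solves the controlled Boltzmann equation with \eqref{BC} if and only if
\begin{equation}\label{fR}
\mathcal L_Uf_R=\e^{1/2}\Gamma(f_R,f_R)+2\Gamma(f_a-U\cdot v\sm,f_R)+g_a,\qquad f_R|_{\gamma_-}=P_\gamma f_R+r_a .
\end{equation}
The pair $(g_a,r_a)$ is compatible and $\|(g_a,r_a)\|_\cY\lesssim1$. Also $\|\w\,\p_t^j(f_a-U\cdot v\sm)\|_\infty\lesssim\e$ for $j=0,1$.
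\end{proposition}

\begin{proof}
By \eqref{cNS}, $\p_t^jp$ and $\p_t^j\nabla p$ are bounded for $j\le2$. The last assertion follows from Taylor's formula. The moments of $F_a$ are
\begin{equation}\label{mom}
\begin{gathered}
\int F_a=1+\e^2p,\qquad\int vF_a=\e U,\qquad\int v|v|^2F_a=\e U(5+\e^2|U|^2),\\
\int v\otimes v\,F_a=(1+\e^2p)I+\e^2\big(U\otimes U-\Sigma(U)\big).
\end{gathered}
\end{equation}
Let $\mathcal E$ be the left side minus the right side of the controlled equation, evaluated at $F_a$. Substitution gives \eqref{fR} with $g_a=-\e^{-3/2}\mu^{-1/2}\mathcal E$.

Since $Q(M_{1,\e U,1},M_{1,\e U,1})=0$ and $(v\times B)\cdot v=0$, the only terms of order $\e$ in $\mathcal E$ are $\e\sm(\Phi:\nabla U+Lf_2)$. They cancel. With \eqref{Gam} we get $|\p_t^j\mathcal E|\lesssim\e^2\sm\,e^{-|v|^2/5}$ for $j=0,1$.

By \eqref{mom} and \eqref{cNS}, the mass moment of $\mathcal E$ is $\e^3\p_tp$, which has zero mean. The momentum moment is $-\e^4pE$. The energy moment is $5\e\dv U+O(\e^3)=O(\e^3)$. Therefore $g_a=O(\e^{1/2})$ and $\bP g_a=O(\e^{3/2})$, together with their time derivatives.

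On the walls $U=0$, so $M_{1,\e U,1}=\mu$ satisfies \eqref{BC}. Hence $r_a=-\e^{1/2}(1-P_\gamma)f_2=O(\e^{1/2})$. It has zero flux because $\langle f_2,v\sm\rangle=0$.
\end{proof}

\section{A priori estimates for $f_R$}\label{s:rem}

We first study the linear problem
\begin{equation}\label{lin}
\mathcal Tf=g,\qquad f|_{\gamma_-}=P_\gamma f+r,\qquad\iint f\sm\,dv\,dx=0,
\end{equation}
for compatible $(g,r)$. Define
\begin{gather*}
\varpi=\rho+\theta,\qquad T=\e^{-1}\langle f,\Phi\rangle,\qquad q=\e^{-1}\langle f,\Psi\rangle,\qquad(G_\Phi,G_\Psi)=\langle g,(\hat\Phi,\hat\Psi)\rangle,\\
(k_0,k_u,k_\theta)=\e^{-1}\big\langle g,\big(1,v,\tfrac{|v|^2-5}2\big)\sm\big\rangle .
\end{gather*}
A bar over $\varpi$, $\theta$ or $\vartheta$ denotes the mean over $\Omega$. The zero mass condition reads $\bar\varpi=\bar\theta$.

Extend $f$ and $g$ by zero to the torus $\T=(\R/2\mathbb Z)\times(\R/4\mathbb Z)$, and let $\delta_{\p\Omega}$ be arc length on $\p\Omega$. Testing \eqref{lin} with the collision invariants and with $\hat\Phi,\hat\Psi$ gives, on $\T$,
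\begin{align}
\e\p_t\rho+\dv u&=\e k_0,\label{m0}\\
\e\p_tu+\nabla\varpi+\e\dv T&=\e u\times B+\e^2\rho E+\e k_u+b_u\delta_{\p\Omega},\label{m1}\\
\e\p_t(\tfrac32\theta-\rho)+\e\dv q&=\e^2E\cdot u+\e k_\theta+b_\theta\delta_{\p\Omega},\label{m2}\\
\big(T+\Sigma(u),\,q+\kappa\nabla\theta\big)&=(G_\Phi,G_\Psi)+\e G'-\e\p_tS_0-\dv S+b\,\delta_{\p\Omega}.\label{m3}
\end{align}
Here $G'$ comes from the force, after an integration by parts in $v$, and $\|G'\|\lesssim\|f\|$. The functions $S_0$ and $S$ are moments of $\IP f$.

Write $P_\gamma f=z\sm$. The function $(n\cdot v)\sm$ is orthogonal to $\hat\Phi$, $\hat\Psi$ and $(|v|^2-5)\sm$. Therefore
\begin{equation}\label{small}
\|(T,q)\|+\e^{-1}\|(S_0,S)\|+\e^{-1/2}\|(b,b_\theta,b_u+zn)\|_{L^2(\p\Omega)}\lesssim D(f).
\end{equation}
The symbol of $\Sigma$ satisfies $|\widehat{\Sigma(u)}(\xi)|\gtrsim|\xi||\hat u(\xi)|$. So \eqref{m3} determines the nonzero Fourier modes of $W:=(u,\theta)$ through a multiplier of order $-1$.

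\subsection{$L^2$-Energy estimate}
Given $g$, let $(w,\vartheta)\in L^2(\R;\cV\times H_0^1)$ solve the Stokes--Fourier system
\begin{equation}\label{SF}
\p_tw-\Delta w-w\times B=k_u-\dv G_\Phi\ \text{ in }\cV',\qquad\p_t(\tfrac52\vartheta-\bar\vartheta)-\kappa\Delta\vartheta=k_\theta-\dv G_\Psi .
\end{equation}
Put $\mathfrak fg=(\bar\vartheta-\vartheta+w\cdot v+\vartheta\frac{|v|^2-3}2)\sm$.

\begin{lemma}\label{L2}
There is a function $\iota(\e)\to0$ with the following property. If $\e$ is small, $f$ solves \eqref{lin}, and $\|f\|_\nu,|f|_\gamma\in L^2(\R)$, then
\[
\big\|\,\|f\|_\nu+D(f)\big\|_{L^2(\R)}\lesssim\|\cN(g,r)\|_{L^2(\R)},\qquad\|\bP f-\mathfrak fg\|_{L^2_{t,x,v}}\le\iota(\e)\|\cN(g,r)\|_{L^2(\R)} .
\]
\end{lemma}

\begin{proof}
By Plancherel's theorem we may replace $\p_t$ by $i\omega$ and prove the bounds uniformly in $\omega\in\R$. Take the real part of the $L^2$ product of the equation with $f/\e$. We use \eqref{gap}, the identity $\mathbf a\cdot v=\e^2E\cdot v$, and the orthogonality of $r$ and $P_\gamma f$ on $\gamma_-$. This gives
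\begin{equation}\label{en}
D(f)^2\lesssim\cN^2+\cN\|\bP f\|+\e\|f\|_\nu^2 .
\end{equation}
The energy identity for \eqref{SF} shows that $\|\mathfrak fg\|\lesssim\cN$, and that $\|\mathfrak fg\|\to0$ as $|\omega|\to\infty$, uniformly for $\cN\le1$.

It therefore suffices to prove the following. Given any sequence $\e\to0$, any frequencies $\omega$, and any solutions with $\cN+\|\bP f\|=1$, we have $\|\bP f-\mathfrak fg\|\to0$ along a subsequence. By \eqref{en}, $D(f)\lesssim1$.

\smallskip
\textbf{Step 1: Compactness of $W$.} Take the real part of the product of the equation with $x_2v_2\langle v\rangle^{-2}f$. The term with $\omega$ drops out, and we find
\[
\int_{\p\Omega}\!\int v_2^2\langle v\rangle^{-2}|f|^2\,dv\,dS\lesssim1 .
\]
Hence $z$, and then $b_u$, is bounded in $L^2(\p\Omega)$. By \eqref{m0}--\eqref{m2}, $\e\omega W$ is bounded in $H^{-1}(\T)$. It follows that the Fourier modes of $W$ with $0<|\xi|<\e^{3/2}|\omega|$ contribute $O(\e^{1/2})$ in $L^2$.

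For the other nonzero modes we use \eqref{m3} and \eqref{small}. The terms $T,q,G_\Phi,G_\Psi,\e G'$ give a function bounded in $H^1$. The terms $b\,\delta_{\p\Omega}$ and $\dv S$ give $O(\e^{1/2})$ in $L^2$. So does $\e\omega S_0$, because $\e|\omega|/|\xi|\le\e^{-1/2}$.

Thus $W$ is the sum of a function bounded in $H^1(\T)$ and a function that is $O(\e^{1/2})$ in $L^2$. A subsequence converges in $L^2$. The limit lies in $H^1(\T)$ and vanishes outside $\Omega$, so it lies in $H^1_0(\Omega)$.

\smallskip
\textbf{Step 2: The pressure.} Let $\Delta\psi=\varpi-\bar\varpi$ in $\Omega$, with $\p_n\psi=0$ and $\int\psi=0$. Adding $\frac52$ times \eqref{m0} to \eqref{m2} gives an equation for $\frac32\e\p_t\varpi+\frac52\dv u$. Testing it with $\psi$ yields $\e|\omega|\|\nabla\psi\|\lesssim\|u\|+\e^{1/2}$.

Now test \eqref{m1} with $\nabla\psi$. The term $zn$ drops out because $\p_n\psi=0$, and we obtain
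\begin{equation}\label{pres}
\|\varpi-\bar\varpi\|^2\lesssim\|u\|\,\e|\omega|\|\nabla\psi\|+\e^{1/2}\lesssim\|u\|^2+\e^{1/2}.
\end{equation}

\smallskip
\textbf{Step 3: Unbounded frequencies.} Suppose $|\omega|\to\infty$. We claim that $W\to0$. Then $\bP f\to0$ by \eqref{pres} and $\bar\varpi=\bar\theta$, which is what we need. We pass to weak limits, keep the same letters for them, and distinguish three cases.

If $\e|\omega|\to\infty$, then $W\to0$ in $H^{-1}$ by Step 1.

If $\e\omega\to\omega_0\ne0$, the limit satisfies, in $\Omega$,
\[
\rho=\tfrac32\theta,\qquad i\omega_0u+\nabla\varpi=0,\qquad i\omega_0\rho+\dv u=0 .
\]
Both $u$ and $\varpi=\frac52\theta$ lie in $H_0^1(\Omega)$, so these equations hold on all of $\T$. Hence $-\Delta\varpi=\frac35\omega_0^2\varpi$ on $\T$. So $\varpi$ is a trigonometric polynomial that vanishes on an open set. Therefore $\varpi=0$ and $W=0$.

If $\e\omega\to0$, the limit has $\dv u=0$ and $\nabla\varpi=0$ in $\Omega$. Divide \eqref{m1} and \eqref{m2} by $\e\omega$, and test them with elements of $\cV$ and of $H_0^1$. This gives $u=0$ and $\frac52\theta=\varpi$. Thus $\theta$ is a constant in $H_0^1$, and $W=0$.

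\smallskip
\textbf{Step 4: Bounded frequencies.} Suppose $\omega$ converges. By \eqref{m1}, $\nabla\varpi\to0$ in $H^{-1}(\Omega)$. Hence $\varpi-\bar\theta\to0$ in $L^2$, by the Ne\v cas inequality \cite[Chapter III]{Ga}. In the weak limit, \eqref{m0} gives $\dv u=0$, and \eqref{m3} gives $T=G_\Phi-\Sigma(u)$ and $q=G_\Psi-\kappa\nabla\theta$.

Dividing \eqref{m1} and \eqref{m2} by $\e$, we see that the limit of $W$ solves \eqref{SF} with the weak limits of the sources. The solution operator of \eqref{SF} is compact into $L^2$, so $(w,\vartheta)$ has the same strong limit. Hence $\bP f-\mathfrak fg\to0$.
\end{proof}

To treat solutions that do not decay in time we use the weights $\z=\z_{t_0}(t)=e^{-\varsigma\langle t-t_0\rangle}$, with $0<\varsigma\le1$. They satisfy
\begin{equation}\label{wt}
|\z'|\le\varsigma\z,\qquad\|\z\,\phi*g-\phi*(\z g)\|_{L^2}\lesssim\varsigma\|\z g\|_{L^2},\qquad\sup_{t_0}\|\z_{t_0}g\|_{L^2}\sim_\varsigma\|g\|_{L^2_u}.
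\end{equation}

\begin{proposition}\label{L2U}
There is $\varsigma>0$ such that the following holds for small $\e$, all $U\in\cU$ and all $\alpha\ge0$. Let $(g,r)$ be compatible. Let $f$ have zero mass, satisfy $\|f\|_\nu,|f|_\gamma\in L^2_u$, and solve
\begin{equation}\label{linU}
(\mathcal L_U+\e\alpha)f=g,\qquad f|_{\gamma_-}=P_\gamma f+r .
\end{equation}
Then $\|\z(\|f\|_\nu+D(f))\|_{L^2(\R)}\lesssim\|\z\,\cN(g,r)\|_{L^2(\R)}$, uniformly in $t_0$.
\end{proposition}

\begin{proof}
First assume $\|f\|_\nu,|f|_\gamma\in L^2(\R)$ and omit the weight. All norms below include the $L^2$ norm in time, and $\cN_0=\cN(g,r)$. The energy identity and \eqref{Gam} give $D(f)^2+\alpha\|f\|^2\lesssim\cN_0^2+\|f\|^2$. This proves the estimate for $\alpha\ge\alpha_0$, where $\alpha_0$ does not depend on $\e$.

For $\alpha\le\alpha_0$, apply Lemma \ref{L2} with the source
\[
\tilde g=g+2\Gamma(U\cdot v\sm,f)-\e\alpha f-\e\sm\;v\cdot\Pi^*\phi*\Pi f,\qquad\tilde\cN:=\cN(\tilde g,r)\lesssim\cN_0+\|f\|_\nu .
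\]
It gives $\|f-\mathfrak f\tilde g\|_\nu\lesssim(\iota(\e)+\e)\tilde\cN$.

In the right sides of \eqref{SF} for $\tilde g$, replace $f$ by $\mathfrak f\tilde g$ and use \eqref{flux}. We find that $w$ solves the linear equation in \eqref{adm}, and that $\vartheta$ solves
\[
(\p_t+\alpha)(\tfrac52\vartheta-\bar\vartheta)+\tfrac52U\cdot\nabla\vartheta-\kappa\Delta\vartheta=\text{source}.
\]
Both sources are $O(\cN_0+(\iota(\e)+\e)\tilde\cN)$, in $L^2\cV'$ and $L^2H^{-1}$ respectively. By \eqref{adm} and the energy identity for $\vartheta$, the same bound holds for $\|\mathfrak f\tilde g\|$. Hence
\[
\|f\|_\nu\lesssim\cN_0+(\iota(\e)+\e)(\cN_0+\|f\|_\nu),
\]
and the estimate follows for small $\e$.

In general, apply this to $\z f$. By \eqref{wt}, the commutators form a compatible source with $\cN\lesssim\varsigma\|\z f\|_\nu$. They are absorbed when $\varsigma$ is small.
\end{proof}

\subsection{Integrability gain for $\bP f$}

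\begin{lemma}\label{gain}
Let $f$ solve \eqref{lin}, and put $\mathcal D(t)=D(f)+\|f\|+\e\|\p_tf\|+\|g\|_*$. For almost every $t$ we have $\|f(t,x,\cdot)\|_{L^2_v}\le G_6+G_4+G_2$, where
\[
\|G_6\|_{L^6(\Omega)}+\e^{-1/2}\|G_4\|_{L^4(\Omega)}+\e^{-1}\|G_2\|_{L^2(\Omega)}\lesssim\mathcal D(t).
\]
\end{lemma}

\begin{proof}
The part $\IP f$ goes into $G_2$, and the mean of $W$ goes into $G_6$. For the rest of $W$ we apply the multiplier of order $-1$ to \eqref{m3}.

The terms $T,q,G_\Phi,G_\Psi,\e G'$ and $\e\p_tS_0$ are $O(\mathcal D)$ in $L^2$, so they contribute to $G_6$. The term $\dv S$ contributes to $G_2$. By the trace embedding $W^{1,4/3}(\T)\to L^2(\p\Omega)$, the measure $b\,\delta_{\p\Omega}$ is $O(\e^{1/2}\mathcal D)$ in $W^{-1,4}$. It contributes to $G_4$.

In $\Omega$, \eqref{m1} reads $\nabla\varpi=-\dv(\e T)+H$ with $\|H\|\lesssim\mathcal D$. The adjoint of the Bogovskii operator \cite[Chapter III]{Ga} recovers $\varpi-\bar\varpi$ from $\nabla\varpi$. It maps $H^{-1}$ to $L^2$ and $W^{-1,6}\supset L^2$ to $L^6$. So $\varpi$ contributes to $G_2$ and $G_6$.
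\end{proof}

\subsection{$L^\infty$-estimate}

\begin{lemma}\label{Linf}
Let $\e$ be small and $\alpha\ge0$. Let $\|f\|_\cX<\infty$, and let $f$ solve \eqref{lin} with $\mathcal T+\e\alpha$ in place of $\mathcal T$. Put $\mathfrak g=\e\|\w g/\nu\|_\infty+\|\w r\|_\infty$. Then
\[
\|\w f\|_\infty\lesssim\mathfrak g+\e^{-1/3}\Big(\sup_t\big(D(f)+(1+\e\alpha)\|f\|+\|g\|_*\big)+\big\|\,\|\p_tf\|\,\big\|_{L^2_u}\Big).
\]
\end{lemma}

\begin{proof}
Let $\mathfrak m=\|\w f\|_\infty$. Parametrize the backward characteristic through $(t,x,v)$ as $(t-\e^2s,\mathsf X(s),\mathsf V(s))$, so that
\[
\mathsf X'=-\e(\mathsf V_1,\mathsf V_2),\qquad\mathsf V'=-\e^2(\e E+\mathsf V\times B).
\]
Let $s_b\in(0,\infty]$ be its exit time. The force vanishes near the walls, so a characteristic that reaches a wall is straight and transversal there. Along characteristics, $\w f$ is damped at the rate $\tilde\nu=\nu+\e^2\alpha+O(\e^3|v|)\ge\nu/2\ge c>0$. Hence
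\begin{equation}\label{duh}
\w|f|(t,x,v)\le C\mathfrak g+e^{-cs_b}\|\w P_\gamma f\|_\infty+\int_0^{s_b}e^{-cs}\,\w|\mathsf Kf|(t-\e^2s,\mathsf X,\mathsf V)\,ds .
\end{equation}
Let $J$ be the supremum over $(t,x)$ of $\int|f|\w^{-1}dv$. Let $J_\gamma$ be the supremum of the same integral over outgoing velocities at the walls. Let $I$ be the supremum over $(t,x)$ of the integral, against $\w^{-2}dv$, of the last term of \eqref{duh}. Note that $\|\w P_\gamma f\|_\infty\lesssim J_\gamma$.

By \eqref{K} and $\|f\|_{L^2_v}^2\le\mathfrak mJ$, we have $\w|\mathsf Kf|\le\eta\mathfrak m+C_\eta J$ for every $\eta>0$. So \eqref{duh} gives
\[
\mathfrak m\lesssim\mathfrak g+J_\gamma+J,\qquad J\lesssim\mathfrak g+J_\gamma+I .
\]
At a wall, an outgoing velocity with $|v|\le m$ and $|v_2|\ge1/m$ has $s_b\ge c_m/\e$ when $\e$ is small. Hence
\begin{equation}\label{wall}
\int_{n\cdot v>0}e^{-cs_b}\w^{-2}\,dv\to0\quad\text{as }\e\to0,\ \text{uniformly on the walls}.
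\end{equation}
Therefore $J_\gamma\lesssim\mathfrak g+I+o(1)\mathfrak m$, and so $\mathfrak m\lesssim\mathfrak g+I$.

In $I$, the part outside the region $\{|v|\le m,\ 1/m\le s\le m\}$ is $O(\mathfrak m/m)$. We fix $m$ so large that it is absorbed. In that region, $\w|\mathsf Kf|\lesssim\|f\|_{L^2_v}$ by \eqref{K}. There the map $(v_1,v_2)\mapsto\mathsf X(s)$ has differential $-\e s(\mathrm{Id}+O(\e^2))$ and is injective. So for any function $G$ on $\Omega$, extended by zero,
\[
\int_{|v|\le m}|G(\mathsf X(s))|\,dv\lesssim\e^{-2/j}\|G\|_{L^j},\qquad j=2,4,6 .
\]
Lemma \ref{gain}, applied with the source $g-\e\alpha f$, now gives
\[
\mathfrak m\lesssim\mathfrak g+\e^{-1/3}\sup_t\int_0^m\mathcal D(t-\e^2s)\,ds .
\]
Finally, $\int_0^m\e\|\p_tf(t-\e^2s)\|\,ds\lesssim\|\,\|\p_tf\|\,\|_{L^2_u}$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{solve}
Let $\e$ be small, $U\in\cU$ and $\alpha=0$. For each compatible $(g,r)\in\cY$, the problem \eqref{linU} has a unique solution $f\in\cX$ of zero mass, and $\|f\|_\cX\lesssim\|(g,r)\|_\cY$.
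\end{proposition}

\begin{proof}
Let $f\in\cX$ have zero mass and solve \eqref{linU} for some $\alpha\ge0$. Apply Proposition \ref{L2U} to $f$ and to its difference quotients in time. Differentiation produces the extra source $2\Gamma(\p_tU\cdot v\sm,f)$, which is controlled by $\|f\|_\nu$. This bounds the first part of $\|f\|_\cX$.

Next apply Lemma \ref{Linf} and \eqref{sob}, with the lower order terms of $\mathcal L_U$ moved to the source. They add $O(\e\|\w f\|_\infty)$ to $\mathfrak g$, which is absorbed. We obtain
\[
\|f\|_\cX\lesssim(1+\e\alpha)\|(g,r)\|_\cY .
\]

For existence, fix $\e$ and take $\alpha$ very large. First drop $\mathsf K$, $\Gamma$ and the control term. The resulting problem is solved by integration along characteristics, because by \eqref{wall} the boundary condition is a contraction in $L^\infty$. The energy identity bounds this solution and its difference quotients in $L^2_u$.

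Relative to this problem, and in the weighted $L^\infty$ and $L^2_u$ norms, the dropped terms have size $O(\e)+O(\e^{-2}\alpha^{-1})$. A Neumann series therefore solves \eqref{linU}. The mass of the solution is bounded and is annihilated by $\p_t+\alpha$, so it is zero. The a priori bound and the method of continuity in $\alpha$ carry solvability down to $\alpha=0$.
\end{proof}

\subsection{Proof of Theorem \ref{kin}}

\textbf{Step 1: Existence.} By \eqref{Gam} and Proposition \ref{hilbert},
\[
\|(\Gamma(f,f'),0)\|_\cY\lesssim\e^{-1/3}\|f\|_\cX\|f'\|_\cX,\qquad\|(\Gamma(f_a-U\cdot v\sm,f),0)\|_\cY\lesssim\e\|f\|_\cX .
\]
By Proposition \ref{solve}, \eqref{fR} is a fixed point problem in a ball of $\cX$ of fixed radius, with contraction constant $O(\e^{1/6})$. This gives $f_R$. Writing $F=\mu+\e\sm f$, we have
\begin{equation}\label{close}
\|\w(f-U\cdot v\sm)\|_\infty\lesssim\e^{1/6}.
\end{equation}

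\smallskip
\textbf{Step 2: The rate.} Test the momentum equation for $F$ with $e_i$. In terms of the moments of $f$,
\begin{equation}\label{Re}
\cR^\e[Y]_i=\int_\Omega T:\nabla e_i+\int_\Omega\big((1+\e\rho)E+u\times B\big)\cdot e_i .
\end{equation}
By \eqref{mom} and \eqref{cNS}, this expression evaluated at $f_a$ equals $\cR[Y]_i+O(\e^2)$. By \eqref{sob}, the part $\e^{1/2}f_R$ adds a continuous function of size $O(\e^{1/2})$. This proves (1). It also shows that $\p_t\cR^\e[Y]$ is bounded in $L^2_u$.

\smallskip
\textbf{Step 3: Dependence on the path.} Let $(U,f)$ and $(U',f')$ correspond to $Y$ and $Y'$. Put $\tilde U=(U+U')/2\in\cU$. The difference $f-f'$ has zero mass, satisfies the homogeneous boundary condition, and solves
\[
\mathcal L_{\tilde U}(f-f')=\Gamma\big(f+f'-2\tilde U\cdot v\sm,\,f-f'\big)+\e\sm\;v\cdot\Pi^*\phi*(Y-Y').
\]
By \eqref{close}, the first term is absorbed in Proposition \ref{L2U}. Hence
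\[
\big\|\z\big(\|f-f'\|_\nu+D(f-f')\big)\big\|_{L^2(\R)}\lesssim\|\z(Y-Y')\|_{L^2(\R)} .
\]
Comparing a translate of $F[Y]$ with the solution for the translated path shows that they coincide. The same inequality and \eqref{Re} give the convergences in (2), locally in $L^2_t$. They are locally uniform in $t$, because the time derivatives are bounded in $L^2_u$.

\smallskip
\textbf{Step 4: Positivity.} If $Z=Y$, then $F$ solves \eqref{B}. By \eqref{close}, $\|\w f\|_\infty\lesssim1$. So the negative part $F^-$ is supported in $\{|v|\ge R_\e\}$, where $R_\e\to\infty$, and the collision frequency of $F$ is at least $\nu/2$. The gain term satisfies $Q_+(F,F)\ge-2Q_+(F^+,F^-)$. Therefore
\[
\Big(\e^2\p_t+\e v\cdot\nabla_x+\e\,\mathbf a\cdot\nabla_v+\frac\nu2\Big)F^-\le2\,\mathbf 1_{|v|\ge R_\e}\,Q_+(F^+,F^-).
\]
Let $h=\w F^-/\sm$, which is bounded. Since $F^+\le\mu+C\e\sm/\w$, the bounds \eqref{Gam} and \eqref{K} show that $\w/\sm$ times the right side is at most $C(R_\e^{-1}+\e)\nu\|h\|_\infty$.

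On $\gamma_-$, \eqref{BC} and the support of $F^-$ give $h\le o(1)\|h\|_\infty$. Integrating backward along characteristics, we get $\|h\|_\infty\le o(1)\|h\|_\infty$. Hence $F\ge0$. \qed

\section{Navier--Stokes approximations of the Lorenz equations}\label{s:fluid}

In this section $u$ denotes a planar field, and $\cV_h$ is the space of planar fields in $\cV$.

\subsection{Three neutral modes}

\begin{lemma}\label{modes}
There is a constant diagonal matrix $M_0$ such that the form $\int_\Omega(|\nabla u|^2-M_0u\cdot u)$ is nonnegative on $\cV_h$ and has a three-dimensional null space. This space has a smooth orthonormal basis $e_1,e_2,e_3$ that satisfies \eqref{quad} with $\mathfrak q>0$. Moreover, there is a smooth symmetric matrix field $M_1$ on $\bar\Omega$ such that $\Pi(M_1\Pi^*y)=\mathbf My$.
\end{lemma}

\begin{proof}
Take $M_0=\operatorname{diag}(m_1,m_2)$ with $m_1=\pi^2/4$, and expand in Fourier series in $x_1$. The zero mode is a shear flow. On it the form is nonnegative and vanishes only on multiples of $(\mathsf c,0)$, where $\mathsf c=\cos(\pi x_2/2)$.

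A mode with wave number $\xi\in\pi\mathbb Z\setminus\{0\}$ is $(\psi',-i\xi\psi)e^{i\xi x_1}$, with $\psi\in H_0^2(-1,1)$. On it the form is nonnegative exactly when $m_2\le m(\xi)$, where
\[
m(\xi)=\xi^2+\min_{\|\psi\|=1}\Big\{\xi^{-2}\|\psi''\|^2+(2-m_1\xi^{-2})\|\psi'\|^2\Big\}>\xi^2 .
\]
The trial function $\mathsf c^2$ gives $m(\pi)\le\frac{23}{12}\pi^2<4\pi^2$. So with $m_2=m(\pi)$ the form is nonnegative, and it is positive on the modes with $|\xi|\ge2\pi$.

A minimizer for $\xi=\pi$ solves $(\p^2-a^2)(\p^2+b^2)\psi=0$, where $a,b>0$ are determined by $a^2-b^2=2\pi^2-m_1$ and $a^2b^2=\pi^2(m_2-\pi^2)$. The even solutions in $H_0^2$ form a space of dimension at most one, and so do the odd ones. A nonzero even one requires $b\sin b\cosh a+a\cos b\sinh a=0$, which forces $\sin b\cos b<0$. A nonzero odd one requires $b\cos b\sinh a=a\sin b\cosh a$, which forces $\sin b\cos b>0$. So the minimizer $\psi$ is unique up to a factor, and we take it real. With normalizing constants $c_1,c_2>0$,
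\[
e_1=c_1(\mathsf c,0),\quad e_2=c_2(\psi'\cos\pi x_1,\ \pi\psi\sin\pi x_1),\quad e_3=c_2(\psi'\sin\pi x_1,\ -\pi\psi\cos\pi x_1).
\]

Let $u=\Pi^*y$. The mean of $u_1u_2$ in $x_1$ vanishes, so $\int(u\cdot\nabla u)\cdot e_1=0$. By counting wave numbers, the other two components of $\Pi(u\cdot\nabla u)$ are $y_1$ times linear forms in $(y_2,y_3)$. Since $\int(u\cdot\nabla u)\cdot u=0$, \eqref{quad} holds for some $\mathfrak q$. Using $\p_1e_2=-\pi e_3$ and $\mathsf c''=-m_1\mathsf c$, we compute
\[
\mathfrak q=-\int_\Omega(e_1\cdot\nabla e_2+e_2\cdot\nabla e_1)\cdot e_3=\pi c_1c_2^2\int_{-1}^1\mathsf c\,\Big(\psi'^2+\big(\pi^2-\tfrac{m_1}2\big)\psi^2\Big)\,dx_2>0 .
\]

Finally, suppose $\sum c_{ij}\,e_i\otimes e_j\equiv0$ with $(c_{ij})$ symmetric. The $(2,2)$ entry gives $c_{22}=c_{23}=c_{33}=0$. Then the $(1,2)$ entry gives $c_{12}=c_{13}=0$, and so $c_{11}=0$. Hence the six symmetrized products are linearly independent. A suitable combination $M_1$ of them has $\int M_1e_j\cdot e_i=\mathbf M_{ij}$, because $\mathbf M$ is symmetric.
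\end{proof}

Let $\mathbb A:\cV_h\to\cV_h'$ be the operator of this form. It has a spectral gap above its kernel. Also $|\alpha+i\omega+\hat\phi(\omega)|$ is bounded below for $\alpha\ge0$ and $\omega\in\R$. Therefore
\begin{equation}\label{A}
\|u\|_{\cV}\lesssim\big\|\big(\alpha+i\omega+\mathbb A+\hat\phi(\omega)\Pi^*\Pi\big)u\big\|_{\cV_h'},\qquad\alpha\ge0,\ \omega\in\R .
\end{equation}

\subsection{Oscillating fields and the linear estimate}
For $\beta\in[0,1]$ put $M=M_0+\beta M_1$. With $k_1=(\pi,0)$, $k_2=(0,\pi)$ and $k_3=(\pi,\pi)$, write
\[
M(x)=\sum_{j=1}^3a_j(x)\frac{k_j\otimes k_j}{|k_j|^2}.
\]
For $N\in\mathbb N$ choose $\chi_N\in C_c^\infty(-1,1)$ with $0\le\chi_N\le1$ and $\chi_N=1$ on $\{|x_2|\le1-1/N\}$. Choose a planar $h\in C_c^\infty(\Omega)$ with $\Pi h=\mathbf h$. Define
\begin{equation}\label{fields}
\begin{gathered}
A=-2\chi_N\sum_ja_j\cos(Nk_j\cdot x),\qquad\Theta=\chi_N\sum_j\cos(Nk_j\cdot x),\qquad s_*=\Theta-A,\\
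B=(\p_2A,-\p_1A,0),\qquad E=\big(\beta^2h-s_*\nabla A,\ -\Delta s_*\big).
\end{gathered}
\end{equation}
The functions $A$ and $\Theta$ are bounded uniformly in $\beta$ and $N$. From now on, implicit constants depend on neither.

We have $U\times B=(U_3\nabla A,\,-U\cdot\nabla A)$. So for $U=(u,s_*+s)$, the system \eqref{cNS} becomes
\begin{equation}\label{sys}
\begin{split}
\p_tu-\Delta u-s\nabla A+\Pi^*\phi*\Pi u&=-u\cdot\nabla u+\beta^2h+\Pi^*\phi*Y\quad\text{in }\cV_h',\\
\p_ts-\Delta s+u\cdot\nabla\Theta&=-u\cdot\nabla s .
\end{split}
\end{equation}
For $u,\varphi\in\cV_h$ and $s\in H_0^1$, integration by parts gives
\begin{equation}\label{bdd}
\|u\cdot\nabla\Theta\|_{H^{-1}}\lesssim\|u\|,\qquad\Big|\int s\,\varphi\cdot\nabla A\Big|\lesssim\|\nabla s\|\,\|\varphi\| .
\end{equation}

\begin{lemma}\label{hom}
Let $N\to\infty$, and let $\beta$ converge. Suppose $u_N\to u$ and $s_N\to0$ in $L^2$, where $s_N\in H_0^1$ and
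\[
\Delta s_N=u_N\cdot\nabla\Theta+g_N+g_N' .
\]
Assume that $g_N$ is bounded in $L^2$ and that $g_N'\to0$ in $H^{-1}$. Then $s_N\nabla A\to Mu$ in the sense of distributions.
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty(\Omega;\R^2)$ put
\[
\zeta_N=-\frac2N\sum_j\frac{a_j\,\varphi\cdot k_j}{|k_j|^2}\sin(Nk_j\cdot x).
\]
Then $\zeta_N\to0$ in $L^2$, $\zeta_N$ is bounded in $H_0^1$, and $\Delta\zeta_N=\varphi\cdot\nabla A+O(1)$ uniformly. Hence
\[
\int s_N\,\varphi\cdot\nabla A=\int s_N\Delta\zeta_N+o(1)=\int\zeta_N\,u_N\cdot\nabla\Theta+o(1).
\]
On the support of $\varphi$ we have $\nabla\Theta=-N\sum_jk_j\sin(Nk_j\cdot x)$ for large $N$. The products of the sines converge weakly to $\frac12\delta_{jl}$. So the limit is $\sum_j\int a_j(\varphi\cdot k_j)(u\cdot k_j)/|k_j|^2=\int Mu\cdot\varphi$.
\end{proof}

Let $\mathcal M(u,s)$ denote the left side of \eqref{sys}.

\begin{lemma}\label{linf}
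There are $\beta_0,N_0>0$ such that, for $\beta\le\beta_0$, $N\ge N_0$ and $\alpha\ge0$, each $G\in L^2(\R;\cV')$ gives a unique solution $w\in L^2(\R;\cV)$ of $(\mathcal M+\alpha)w=G$. It satisfies $\|w\|_{L^2\cV}\lesssim\|G\|_{L^2\cV'}$. The same statement holds with $L^2_u$ in place of $L^2$.
\end{lemma}

\begin{proof}
Replace $\p_t$ by $i\omega$ and put $\lambda=\alpha+i\omega$. For $w=(u,s)$, the energy identities and \eqref{bdd} give
\[
\|w\|_\cV^2+|\lambda|\,\|u\|^2\lesssim\|u\|^2+\|G\|_{\cV'}^2 .
\]
So it suffices to show that $\|u\|\lesssim\|G\|_{\cV'}$.

If this fails, there is a sequence with $N\to\infty$, $\beta\to0$, $\|u\|=1$ and $G\to0$. Then $\lambda$ is bounded and $w$ is bounded in $\cV$. Along a subsequence, $\lambda$ converges and $w$ converges in $L^2$. Since $\Theta\rightharpoonup0$, we have $u\cdot\nabla\Theta=\dv(\Theta u)\rightharpoonup0$. The limit of $s$ thus solves $\lambda s=\Delta s$, and it is zero.

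By Lemma \ref{hom}, the limit of $u$ solves $(\lambda+\mathbb A+\hat\phi(\omega)\Pi^*\Pi)u=0$. This contradicts \eqref{A}. Existence at each frequency follows from the Fredholm alternative, and Plancherel's theorem gives the first statement.

For $L^2_u$, multiply the equation by $\z_{t_0}$ and absorb the commutators by \eqref{wt}. This gives the bound and uniqueness. For existence, solve with $G\,\mathbf 1_{|t|\le j}$ and let $j\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{fluid}}
Constants may now depend on $R$.

\smallskip
\textbf{Step 1: Existence.} Let $\|w\|_{\mathcal W}=\sum_{j\le10}\|\p_t^jw\|_{L^2_u\cV}$. By \eqref{sob} and $H^1\subset L^4$,
\[
\sum_{j\le10}\|\p_t^j(w\cdot\nabla w')\|_{L^2_u\cV'}\lesssim\|w\|_{\mathcal W}\|w'\|_{\mathcal W}.
\]
The forcing in \eqref{sys} is $O(\beta)$, together with its time derivatives. By Lemma \ref{linf} and the contraction principle, for small $\beta$ and $N\ge N_0$ the system \eqref{sys} has a solution with
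\begin{equation}\label{size}
\|(u,s)\|_{\mathcal W}\le C_1\beta .
\end{equation}

\smallskip
\textbf{Step 2: Admissibility.} Fix $\beta$ and $N$. The regularity theory of the Stokes and Poisson equations trades one time derivative for two space derivatives. It bounds all derivatives of $U$ up to order four by a constant $C(\beta,N)$ that does not depend on $y$. Let $\cU$ be the set of all fields $(0,0,s_*)+w_0$ that obey this bound and have $\|w_0\|_{\mathcal W}\le C_1\beta$. It is convex and translation invariant.

For such a field, the operator in \eqref{adm} is $\mathcal M+\alpha$ plus $w\mapsto w_0\cdot\nabla w+w\cdot\nabla w_0$. The latter has norm $O(\beta)$ from $L^2\cV$ to $L^2\cV'$. So \eqref{adm} follows from Lemma \ref{linf} when $\beta$ is small.

\smallskip
\textbf{Step 3: The averaged equation.} Suppose that $\|u\|_{\mathcal W}\le C_1\beta$ and
\begin{equation}\label{avg}
\p_tu+\mathbb Au=\beta M_1u+\beta^2h-u\cdot\nabla u+\Pi^*\phi*(Y-\Pi u).
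\end{equation}
Then $\tilde u=u-\Pi^*\phi*Y$ solves
\[
(\p_t+\mathbb A)\tilde u+\Pi^*\phi*\Pi\tilde u=\beta M_1u+\beta^2h-u\cdot\nabla u+\Pi^*\phi*(Y-\phi*Y-Y').
\]
Since $|Y'|\le R\beta^2$, the right side and its time derivative are $O(\beta^2)$ in $L^2_u\cV'$. By \eqref{A}, \eqref{wt} and \eqref{sob}, we get $u=\Pi^*Y+O(\beta^2)$ in $L^\infty_t\cV$.

Apply $\Pi$ to \eqref{avg}, and use $\Pi\mathbb A=0$, Lemma \ref{modes} and \eqref{X}. This gives
\[
(\Pi u)'-\phi*(Y-\Pi u)=\Pi(\beta M_1u+\beta^2h-u\cdot\nabla u)=\beta^2X(y(\beta t))+O(\beta^3).
\]
We now fix $\beta$ so small that every such $u$ satisfies \eqref{fl} with $\delta/2$ in place of $\delta$.

\smallskip
\textbf{Step 4: Choice of $N$.} Suppose that \eqref{fl} fails for a sequence $N\to\infty$, with paths $y_N\in\cK_R$ and times $t_N$. After a translation, $t_N=0$. By \eqref{size} and the compactness of $\cK_R$, along a subsequence $y_N\to y$ locally uniformly and $(u_N,s_N)\to(u,s)$ in $C^1_{\rm loc}(\R;L^4)$.

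The limit $s$ is a bounded solution of $\p_ts+u\cdot\nabla s=\Delta s$ on the whole time axis, with zero boundary values. By the energy identity, $s=0$. At each time, Lemma \ref{hom} applies with $g_N=\p_ts_N$ and $g_N'=\dv(s_Nu_N)$. Hence $u$ solves \eqref{avg}.

The quantities in \eqref{fl} at $t=0$ converge to those for $u$. This contradicts Step 3. So \eqref{fl} holds for all large $N$, and we fix one such $N$. \qed

\appendix
\section{Shadowing with a nonlocal error}\label{app}

The following is a version of the classical shadowing argument.

\begin{lemma}\label{sh}
Let $\Lambda$ be a hyperbolic set of $X$ and let $\delta>0$. There are $R\ge1$ and $\delta_1>0$ with the following property. Let $\mathfrak d$ map $\cK_R$ to continuous paths bounded by $\delta_1$. Assume that it is continuous for locally uniform convergence and commutes with translations. Then for each orbit $\bar y$ in $\Lambda$ there are $y\in\cK_R$ and $\tau$ with
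\[
y'=X(y)+\mathfrak d[y],\qquad\tau(0)=0,\qquad|\tau'-1|\le\delta,\qquad|y-\bar y\circ\tau|\le\delta .
\]
If $\bar y$ is periodic, then $y$ can be taken periodic.
\end{lemma}

\begin{proof}
We may assume $\delta\le1/2$. Put $R=2(1+\max_\Lambda|y|+\max_\Lambda|X|)$. Let $\mathsf U(s,s')$ be the linearized flow along $\bar y$, and let $\pi^s,\pi^0,\pi^u$ be the projections of the splitting. For $G\in L^\infty(\R;\R^3)$ define $a$ and $\zeta$ by $aX(\bar y)=-\pi^0G$ and
\[
\zeta(s)=\int_{-\infty}^s\mathsf U(s,s')\pi^sG(s')\,ds'-\int_s^\infty\mathsf U(s,s')\pi^uG(s')\,ds' .
\]
Then
\[
\zeta'-DX(\bar y)\zeta-aX(\bar y)=G,\qquad|\zeta|+|\zeta'|+|a|\le C_\Lambda\|G\|_\infty .
\]

Let $\|G\|_\infty\le r_0$, where $C_\Lambda r_0\le\delta/2$. Put $t(s)=\int_0^s(1+a)$, let $\tau$ be its inverse, and set $y=(\bar y+\zeta)\circ\tau$. Then $y\in\cK_R$, and the stated bounds hold. The equation $y'=X(y)+\mathfrak d[y]$ is equivalent to $G=\mathcal G(G)$, where
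\[
\mathcal G(G)=(1+a)\big(X(\bar y+\zeta)-X(\bar y)+\mathfrak d[y]\circ t\big)-DX(\bar y)\zeta .
\]
We have $\|\mathcal G(G)\|_\infty\le Cr_0^2+2\delta_1$. So $\mathcal G$ preserves the ball of radius $r_0$ if $r_0$ is small and $\delta_1=r_0/4$.

This ball is convex, compact and metrizable in the weak-$*$ topology. If $G_j\to G$ in that topology, then $a_j\to a$ weakly-$*$, while $\zeta_j$, $t_j$, $y_j$ and $\mathfrak d[y_j]$ converge locally uniformly. Hence $\mathcal G$ is continuous, and the Schauder--Tychonoff theorem gives a fixed point.

If $\bar y$ has period $P$, then $\mathcal G$ preserves the closed convex set of $P$-periodic $G$, because $\mathfrak d$ commutes with translations. A fixed point in this set gives a path $y$ of period $t(P)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AEMN} L. Arkeryd, R. Esposito, R. Marra, A. Nouri, Stability for Rayleigh--B\'enard convective solutions of the Boltzmann equation, \emph{Arch. Ration. Mech. Anal.} 198 (2010).
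\bibitem{AN} L. Arkeryd, A. Nouri, On a Taylor--Couette type bifurcation for the stationary nonlinear Boltzmann equation, \emph{J. Stat. Phys.} 124 (2006).
\bibitem{AP} A. Arroyo, E. Pujals, Dynamical properties of singular-hyperbolic attractors, \emph{Discrete Contin. Dyn. Syst.} 19 (2007).
\bibitem{AOT} A. Azouani, E. Olson, E. Titi, Continuous data assimilation using general interpolant observables, \emph{J. Nonlinear Sci.} 24 (2014).
\bibitem{BK} G.-C. Bae, C. Kim, Quantitative closure analysis toward ideal fluids, arXiv:2603.14671.
\bibitem{BGL} C. Bardos, F. Golse, C. D. Levermore, Fluid dynamic limits of kinetic equations II, \emph{Comm. Pure Appl. Math.} 46 (1993).
\bibitem{BW} R. Bowen, P. Walters, Expansive one-parameter flows, \emph{J. Differential Equations} 12 (1972).
\bibitem{CZ} Z. Chang, M. Zhong, Non-isothermal plane Couette flow for the Boltzmann equation in three dimensions, arXiv:2611.08159.
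\bibitem{DGLM} B. Desjardins, E. Grenier, P.-L. Lions, N. Masmoudi, Incompressible limit for solutions of the isentropic Navier--Stokes equations with Dirichlet boundary conditions, \emph{J. Math. Pures Appl.} 78 (1999).
\bibitem{DN} R. Duan, J. Ni, Three-dimensional time-periodic problem on the Boltzmann equation with external force, arXiv:2604.21339.
\bibitem{EGKM1} R. Esposito, Y. Guo, C. Kim, R. Marra, Non-isothermal boundary in the Boltzmann theory and Fourier law, \emph{Comm. Math. Phys.} 323 (2013).
\bibitem{EGKM2} R. Esposito, Y. Guo, C. Kim, R. Marra, Stationary solutions to the Boltzmann equation in the hydrodynamic limit, \emph{Ann. PDE} 4 (2018).
\bibitem{FJKT} C. Foias, M. Jolly, R. Kravchenko, E. Titi, A unified approach to determining forms for the 2D Navier--Stokes equations: the general interpolants case, \emph{Russian Math. Surveys} 69 (2014).
\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed., Springer, 2011.
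\bibitem{GLY} J. Gimeno, R. de la Llave, J. Yang, Persistence of hyperbolic solutions of ODE's under functional perturbations, preprint (2024).
\bibitem{Gl} R. Glassey, \emph{The Cauchy Problem in Kinetic Theory}, SIAM, 1996.
\bibitem{GSR} F. Golse, L. Saint-Raymond, The Navier--Stokes limit of the Boltzmann equation for bounded collision kernels, \emph{Invent. Math.} 155 (2004).
\bibitem{Guo} Y. Guo, Decay and continuity of the Boltzmann equation in bounded domains, \emph{Arch. Ration. Mech. Anal.} 197 (2010).
\bibitem{JK} J. Jang, C. Kim, Incompressible Euler limit from Boltzmann equation with diffuse boundary condition for analytic data, \emph{Ann. PDE} 7 (2021).
\bibitem{JM} N. Jiang, N. Masmoudi, Boundary layers and incompressible Navier--Stokes--Fourier limit of the Boltzmann equation in bounded domain I, \emph{Comm. Pure Appl. Math.} 70 (2017).
\bibitem{KH} A. Katok, B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.
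\bibitem{Lo} E. N. Lorenz, Deterministic nonperiodic flow, \emph{J. Atmos. Sci.} 20 (1963).
\bibitem{Me} R. Medina, The Boltzmann equation with non-isothermal Maxwell boundary conditions, arXiv:2604.13572.
\bibitem{Po} P. Pol\'a\v cik, High-dimensional $\omega$-limit sets and chaos in scalar parabolic equations, \emph{J. Differential Equations} 119 (1995).
\bibitem{RT} D. Ruelle, F. Takens, On the nature of turbulence, \emph{Comm. Math. Phys.} 20 (1971).
\bibitem{Ta} L. Tartar, \emph{The General Theory of Homogenization}, Springer, 2009.
\bibitem{TdL} F. Torres de Lizaur, Chaos in the incompressible Euler equation on manifolds of high dimension, \emph{Invent. Math.} 228 (2022).
\bibitem{Tu} W. Tucker, A rigorous ODE solver and Smale's 14th problem, \emph{Found. Comput. Math.} 2 (2002).
\bibitem{Uk} S. Ukai, Time-periodic solutions of the Boltzmann equation, \emph{Discrete Contin. Dyn. Syst.} 14 (2006).
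\bibitem{Va} S. Vakulenko, Strange attractors for Oberbeck--Boussinesq model, \emph{J. Dynam. Differential Equations} 33 (2021).
\end{thebibliography}

\end{document}
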